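\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\crit}{\operatorname{crit}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cC}{\mathcal C}

\title{CaTherine wheels for expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A CaTherine wheel is a sphere-filling curve that maps every interval onto a closed disk and its endpoints to the boundary of that disk. By the virtual fibering theorem, every closed hyperbolic $3$-manifold has an equivariant wheel after passing to a finite cover. We study the analogous question for expanding Thurston maps, for which the general constructions of invariant Peano curves and P-zippers allow perfect fits. We prove that if all critical points are simple and none is postcritical, then every sufficiently high iterate has an invariant wheel and a zipper with disjoint sides. The number of wheels is at least doubly exponential in the order of the iterate. The existence theorem allows some multiple critical points, but it cannot allow all: we find a parity obstruction, and with it a rational map of degree four none of whose iterates has a wheel. For an arbitrary expanding Thurston map, we construct invariant Peano curves of high iterates whose white and black trees meet only in a countable set.
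\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
If a closed hyperbolic $3$-manifold fibers over the circle, the boundary circle of the fiber group maps equivariantly onto the sphere at infinity \cite{CT07}. Calegari and Loukidou \cite{CL26} singled out the topological property that governs this curve. A \emph{CaTherine wheel}, or \emph{wheel} for short, is a continuous surjection $\gamma\colon S^1\to S^2$ such that, for every closed interval $J\subseteq S^1$, the set $\gamma(J)$ is a closed disk and $\gamma(\partial J)\subseteq\partial\gamma(J)$. They show that a wheel carries the same information as a pair of laminar relations with no perfect fits and no isolated sides. It also carries the same information as a \emph{zipper} \cite{CL24}, a pair of disjoint path-connected subsets of $S^2$, subject to two regularity conditions. For a closed hyperbolic $3$-manifold, equivariant wheels correspond to pseudo-Anosov flows without perfect fits. By Agol's virtual fibering theorem \cite{Agol13}, all these structures exist in a finite cover.

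In Sullivan's dictionary, such groups correspond to expanding Thurston maps \cite{BM}, and finite covers correspond to iterates. An \emph{invariant Peano curve} for a map $F\colon S^2\to S^2$ of degree $D$ is a continuous surjection $\gamma\colon S^1\to S^2$ with
\[
F\circ\gamma=\gamma\circ\mu_D,\qquad \mu_D(z)=z^D.
\]
An \emph{invariant wheel} is an invariant Peano curve that is a wheel. Meyer \cite{Meyer13,Meyer09} proved that every high iterate of an expanding Thurston map has an invariant Peano curve. His curve is a wheel only if its two laminations have no perfect fits, which the construction does not ensure; see \cite[Subsection~7.1.4]{CL26}. Perfect fits can even form infinite chains \cite{Loukidou26}. For this reason An, He, Li, and Zhong \cite{AHLZ} work with the weaker notion of a P-zipper, whose sides may overlap, and they construct one for an iterate of every expanding Thurston map. Invariant wheels, and the embedded Hubbard trees that come with them, have been studied for particular matings; see \cite[Section~7]{CL26} and the related work \cite{Wilkerson16,Jung17,Sodre26}.

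This leaves open the counterpart of virtual fibering: \emph{does an expanding Thurston map have an iterate with an invariant wheel?} We show that the answer is yes under a generic condition on the critical orbits, and no in general. We also show that the overlap of the two sides can always be reduced to a countable set.

\subsection{Existence of invariant wheels}
A critical point is \emph{simple} if its local degree is $2$, and \emph{multiple} otherwise.

\begin{thmx}\label{A}
Let $f$ be an expanding Thurston map of degree $d$ such that no critical point of $f$ is postcritical. Suppose that the multiple critical points of $f$ have at most two distinct images and that, if they have two, one of the images is a fixed point. Then the following hold for every sufficiently large $n$, where $F=f^n$.
\begin{enumerate}
\item The map $F$ has an invariant CaTherine wheel. Each of its fibers has at most $\max\{3,\,\max_x\deg_f(x)\}$ points.
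\item There are disjoint, dense, path-connected sets $Z^+,Z^-\subseteq S^2$ with $F^{-1}(Z^\pm)\subseteq Z^\pm$ and $F(Z^\pm)\subseteq Z^\pm\cup\post f$.
\item If all critical points of $f$ are simple, then $F$ has at least $\exp(c\,d^n)$ invariant wheels, no two of which differ by a reparametrization. Here $c>0$ depends only on $f$.
\end{enumerate}
\end{thmx}

In particular, the theorem applies whenever all iterates of $f$ have only simple critical points. This is the generic case. Rational maps of this kind are dense in the support of the bifurcation measure \cite{BE09}, and they include all flexible Latt\`es maps. The map $f$ is not required to be rational. We deduce Theorem~\ref{A} from a finite combinatorial criterion, Theorem~\ref{criterion}.

\subsection{A parity obstruction}
Unlike closed hyperbolic $3$-manifolds, expanding Thurston maps do not all have wheels virtually.

\begin{thmx}\label{B}
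Let $F\colon S^2\to S^2$ be a branched covering of degree $D\ge2$ with an invariant CaTherine wheel. Then there is a partition $\crit F=C^+\sqcup C^-$ with
\begin{equation}\label{balance}
\sum_{c\in C^+}(\deg_F(c)-1)=\sum_{c\in C^-}(\deg_F(c)-1)=D-1.
\end{equation}
Consequently, if $f$ has even degree and all its local degrees are odd, then no iterate of $f$ has an invariant wheel. This applies to the expanding Thurston map
\[
f(z)=\frac{z(z-2)^3}{(1-2z)^3},
\]
and also to rational expanding Thurston maps that are not Latt\`es maps.
\end{thmx}

The displayed map has no postcritical critical point, and its multiple critical points have three images, all of them fixed. So ``two'' cannot be replaced by ``three'' in Theorem~\ref{A}. Theorem~\ref{B} concerns all invariant Peano curves, not only those produced by a particular construction. We do not obtain a condition that is both necessary and sufficient for an iterate to have a wheel; see the remark that ends Section~\ref{sec:obstruction}.

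\subsection{Embedded trees for arbitrary maps}
The last theorem has no hypothesis on the critical orbits. In particular, it allows periodic critical points.

\begin{thmx}\label{C}
Let $f$ be an expanding Thurston map and $P=\post f$. For every sufficiently large $n$, the map $F=f^n$ has an invariant Peano curve $\gamma$, and there are finite trees $T^+,T^-\subseteq S^2$, with the following properties.
\begin{enumerate}
\item Each tree has $P$ as its set of leaves, $T^+\cap T^-=P$, and $F(T^\pm)\subseteq T^\pm$.
\item The curve $\gamma$ is a uniform limit of Jordan curves. The circle can be cut into $\card P$ arcs which $\gamma$ maps onto the closures of the components of $S^2\smallsetminus(T^+\cup T^-)$, and these closures are closed disks.
\item The sets $\bigcup_{j\ge0}F^{-j}(T^+)$ and $\bigcup_{j\ge0}F^{-j}(T^-)$ are dense, path-connected, and completely invariant. Their intersection is the countable set $\bigcup_{j\ge0}F^{-j}(P)$, and every point outside it has at most three preimages under $\gamma$.
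\end{enumerate}
\end{thmx}

The trees $T^\pm$ play the role of the primary zippers of \cite{AHLZ}. Those are continuous images of trees, and both sides of the resulting P-zipper contain all iterated preimages of $P$. In Theorem~\ref{C} the trees are embedded, and the two sides have no other common point.

\subsection{Strategy of the proofs}
We construct the two trees first and the curve afterwards. Start with any two trees that share only their leaves $P$; we call their union a \emph{frame}. For large $n$, the preimage of the frame under $f^n$ contains an embedded copy of the frame close to the original (Proposition~\ref{approx}). The delicate point is to keep the two colors apart near $P$, and we do this with Menger's theorem. A limit of lifted isotopies then makes the frame invariant without creating intersections (Proposition~\ref{invariant}).

Next we order the faces of the pulled-back frame into a \emph{tour} (Proposition~\ref{tour}) and iterate the ordering to get a Peano curve. The curve is a wheel as soon as consecutive faces share an edge (Proposition~\ref{wheel}). At a simple critical point this is automatic. At a multiple critical point it requires that all branches of one color be joined, and Theorem~\ref{criterion} gives a way to do so without creating cycles.

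For Theorem~\ref{B}, we approximate the wheel by a Jordan curve in such a way that each critical point lies on a definite side, and we count the critical points on each side.

Several ingredients come from earlier work. Joining tiles at vertices along spanning trees is Meyer's idea \cite{Meyer13}. Iterating the lifts of an isotopy is the method of Bonk and Meyer for invariant Jordan curves \cite[Chapter~15]{BM}; see \cite{GHMZ18,Hlushchanka17} for related invariant curves and trees. The circuits that give wheels are the A-trails of graph theory \cite{Fleischner90}, and \eqref{balance} is an analogue of Grinberg's condition for Hamiltonian cycles \cite{Grinberg68}. The count that finishes its proof is the familiar one for Thurston's majors.

\subsection{Organization of the article}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:frames} introduces frames and tours, and Section~\ref{sec:trees} constructs invariant frames. Theorems~\ref{C}, \ref{A}, and~\ref{B} are proved in Sections~\ref{sec:peano}, \ref{sec:wheels}, and~\ref{sec:obstruction}, respectively. Section~\ref{sec:obstruction} is independent of the others.

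\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The sign $\sigma\in\{+,-\}$ denotes a color: $+$ is white and $-$ is black. Graphs are finite and may have loops and multiple edges. Given a metric $\rho$ on $S^2$, a map $u$ from a subset of $S^2$ to $S^2$ is \emph{$\delta$-small} if $\rho(u(x),x)<\delta$ for all $x$. Every isotopy $\Phi_t$, $0\le t\le1$, starts at the identity. Its \emph{end} is $\Phi_1$, and its \emph{tracks} are the paths $t\mapsto\Phi_t(x)$.

\subsection{Thurston maps}
A \emph{Thurston map} is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree $d\ge2$ for which $P=\post f=\bigcup_{n\ge1}f^n(\crit f)$ is finite. All iterates of $f$ have the same postcritical set. For a Jordan curve $\cC\supseteq P$, the \emph{tiles} of $f^n$ are the closures of the components of $S^2\smallsetminus f^{-n}(\cC)$. The map is \emph{expanding} if their diameters tend uniformly to $0$. A rational Thurston map is expanding if and only if it has no periodic critical point \cite[Proposition~2.3]{BM}.

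Until Section~\ref{sec:obstruction}, $f$ is an expanding Thurston map and $\rho$ is a visual metric for $f$, with expansion factor $\Lambda>1$. We use the following facts from \cite[Chapters~5, 6, 8, and~11]{BM}.
\begin{enumerate}
\item We have $k:=\card P\ge3$, and every nonempty open set is mapped onto $S^2$ by some iterate.
\item For every $\cC\supseteq P$, the tiles of $f^n$ have diameter $O(\Lambda^{-n})$.
\item A cell decomposition whose vertices include $P$ pulls back under $f^n$ to a cell decomposition, each closed cell of which is mapped homeomorphically onto a cell.
\item An isotopy $\Phi$ rel $P$ has a unique lift $\widetilde\Phi$ with $f^n\circ\widetilde\Phi_t=\Phi_t\circ f^n$. It is an isotopy rel $f^{-n}(P)$.
\end{enumerate}

\subsection{Plane topology and graphs}

\begin{lemma}\label{extension}
Let $G\subseteq S^2$ be a graph containing $P$. For every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-small embedding $G\to S^2$ fixing $P$ extends to the end of an isotopy rel $P$ whose tracks have diameter less than $\varepsilon$.
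\end{lemma}
\begin{proof}
By \cite[Theorem~1.1]{Yagasaki00}, embeddings near the inclusion extend to homeomorphisms of $S^2$ that depend continuously on the embedding, and the inclusion extends to the identity. By \cite[Lemma~3.2]{Yagasaki00}, the group of homeomorphisms fixing $P$ is an ANR, so it is locally path-connected.
\end{proof}

\begin{lemma}[{\cite[\S61.II]{Kuratowski68}}]\label{jordan}
If a nondegenerate locally connected continuum in $S^2$ has no cut point, then every component of its complement is bounded by a Jordan curve.
\end{lemma}

\begin{lemma}[{Menger; see \cite[Section~3.3]{Diestel}}]\label{menger}
Let $p,a^+,a^-$ be distinct vertices of a graph. Suppose that for every vertex $x\ne p$ some path from $p$ to $\{a^+,a^-\}$ avoids $x$. Then there are paths from $p$ to $a^+$ and from $p$ to $a^-$ that meet only in $p$.
\end{lemma}

\section{Frames and tours}\label{sec:frames}

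\subsection{Frames and their cells}
Let $\cC\supseteq P$ be an oriented Jordan curve, and let $p_1,\dots,p_k$ be the points of $P$ in cyclic order. Indices are taken modulo $k$.

\begin{definition}
A \emph{frame} is a graph $G=T^+\cup T^-$, where $T^+$ and $T^-$ are trees lying to the left and to the right of such a curve $\cC$. Each tree meets $\cC$ exactly in $P$, its leaves are the points of $P$, and its other vertices have valence $3$. The frame is \emph{invariant} under an iterate $F$ if $F(T^\sigma)\subseteq T^\sigma$ for both colors.
\end{definition}

Every $\cC$ admits a frame. The frame divides $S^2$ into $k$ closed disks $\Delta_1,\dots,\Delta_k$. The disk $\Delta_i$ is bounded by the arcs from $p_i$ to $p_{i+1}$ in $T^+$ and in $T^-$, which are its \emph{white} and \emph{black sides}. We call $p_i$ its \emph{initial corner} and $p_{i+1}$ its \emph{terminal corner}. When we cross $\Delta_i$ from the initial to the terminal corner, white is on the left.

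Fix an iterate $F=f^n$. Pulling this cell decomposition back under $F^j$ gives \emph{$j$-faces}, \emph{$j$-edges}, and \emph{$j$-vertices}. A $j$-face mapped onto $\Delta_i$ has \emph{type} $i$, and it inherits sides and corners. The \emph{$j$-flower} of a $j$-vertex is the union of the open $j$-cells whose closures contain that vertex. The $0$-flowers form an open cover of $S^2$, and the components of their preimages under $F^j$ are the $j$-flowers.

The points of $V=F^{-1}(P)$ are the \emph{junctions} of $F$. The closures of the components of $F^{-1}(T^\sigma\smallsetminus P)$ are its \emph{hubs} of color $\sigma$. Each hub lies in one tile and is mapped homeomorphically onto $T^\sigma$. A $1$-edge ending at a junction is a \emph{leg}. At a junction $v$ with $\deg_F(v)=m$ there are $2m$ legs. They alternate in color and belong to distinct hubs. The $2m$ faces between them have $v$ alternately as initial and as terminal corner.

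Let $\omega_n$ be the largest diameter of a tile or a $1$-face of $f^n$. Every face lies in the union of two adjacent tiles, so
\begin{equation}\label{mesh}
\omega_n=O(\Lambda^{-n}).
\end{equation}
Around the junctions choose disjoint closed disks $U_v$ of diameter at most $\omega_n$, in each of which $F^{-1}(G\cup\cC)$ consists of radii. The \emph{core} of $U_v$ is the open concentric disk of half the radius.

\subsection{Colorings}

\begin{definition}
A \emph{coloring} for $F$ is a pair of disjoint sets $V^+,V^-\subseteq\crit F\smallsetminus P$. The other junctions are \emph{free}. Let $\Omega^\sigma$ be the graph obtained from $F^{-1}(T^\sigma)$ by deleting the core of $U_v$ for every junction $v\notin V^\sigma$. A \emph{cluster} of color $\sigma$ is the union of the hubs that meet one component of $\Omega^\sigma$ in more than a point. The coloring is \emph{acyclic} if $\Omega^+$ and $\Omega^-$ are forests. It is \emph{full} if $P\cap\crit F=\emptyset$ and every multiple critical point of $F$ is colored.
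\end{definition}

Thus in $\Omega^\sigma$ the hubs of color $\sigma$ are joined at the points of $V^\sigma$ and nowhere else. It is homotopy equivalent to the \emph{incidence graph} of $V^\sigma$. The nodes of this graph are the hubs of color $\sigma$ and the points of $V^\sigma$, and a hub is adjacent to each point that it contains. The empty coloring is acyclic, and its clusters are the hubs.

\subsection{Tours}
Let $\varphi$ be a homeomorphism isotopic to the identity rel $P$, with $\varphi(T^\sigma)\subseteq F^{-1}(T^\sigma)$ for both colors. Then each $\varphi(\Delta_i)$ is a union of $1$-faces.

\begin{definition}
A \emph{tour} adapted to $\varphi(G)$ is a cyclic ordering of all $1$-faces with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The terminal corner of each face is the initial corner of the next. We call the two faces a \emph{passage} at this junction. Distinct passages at a junction are unlinked in the cyclic order of the faces around it.
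\item For each $i$, the faces in $\varphi(\Delta_i)$ are consecutive. The first has initial corner $p_i$, and the last has terminal corner $p_{i+1}$.
\end{enumerate}
The tour is \emph{tight} if $P\cap\crit F=\emptyset$ and there is a partition $\crit F=C^+\sqcup C^-$ with the following property.
\begin{enumerate}[label=\textup{(T3)}]
\item The two faces of each passage at a point $v\in C^\sigma$ share a leg of color $-\sigma$ at $v$, and $\varphi(T^{-\sigma})$ does not meet $C^\sigma$.
\end{enumerate}
A tour of an invariant frame $G$ means a tour adapted to $G$.
\end{definition}

At a noncritical junction there is only one passage, and its faces share both legs.

\begin{prop}\label{tour}
Suppose that a coloring is given such that, for both colors, $\varphi(T^\sigma)$ avoids $V^{-\sigma}$ and $\varphi(T^\sigma)\cup\Omega^\sigma$ is a forest. Then there is a tour adapted to $\varphi(G)$. If the coloring is full, the tour can be chosen tight, with $V^\sigma\subseteq C^\sigma$.
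\end{prop}

\begin{proof}
For $p\in P$, the part of $\varphi(G)$ in the core of $U_p$ is an open arc through $p$, which we call a \emph{gate}. Removing the gates from the sets $\varphi(T^\sigma)\cup\Omega^\sigma$ leaves two disjoint forests. We enlarge them by the following move for as long as possible: inside some $U_v$, add an arc that joins two different components of the same color and otherwise avoids the forests and the gates. Each move lowers the number of components, so we end with two disjoint forests $L^+$ and $L^-$. Put $L=L^+\cup L^-$.

Call the components of $L\cap U_v$ \emph{pieces}. They are trees that meet $\partial U_v$. Let $R$ be a component of the complement of $L$ and the gates in $U_v$. Going around $R$, we meet distinct pieces, separated by arcs of $\partial U_v$ or by a gate. Each such arc joins a white piece to a black piece, so the colors alternate. Suppose that we meet four pieces $w,b,w',b'$ in this order, with $w,w'$ white. Since no move is possible, $w$ and $w'$ lie in the same component of $L^+$. An arc in $R$ from $w$ to $w'$ then closes a Jordan curve that avoids $L^-$ and separates $b$ from $b'$. So joining $b$ to $b'$ in $R$ is a move, a contradiction.

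Hence every $R$ meets exactly two pieces. It follows that each component of $U_v\smallsetminus L$ is a \emph{band}, with a white piece on one side and a black piece on the other, and that each gate crosses a band from one side to the other. If we run through a band with white on the left, we pass from a face with terminal corner $v$ to a face with initial corner $v$. So the bands define a permutation of the $1$-faces. Its cycles correspond to the components of $S^2\smallsetminus L$. A forest does not separate the sphere, so there is one cycle. Since the bands are disjoint, this cycle satisfies (T1).

The gates cut the cycle into $k$ strings of faces. Each string avoids $\varphi(G)$, so it lies in one of the disks $\varphi(\Delta_i)$. The string that leaves the gate at $p_i$ does so with white on its left, so it lies in $\varphi(\Delta_i)$. Thus different strings lie in different disks, and (T2) follows.

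Suppose that the coloring is full. At a point of $V^\sigma$, all legs of color $\sigma$ lie in one piece. A free critical point is simple and has four legs. There the legs of at least one color are joined, since all regions are bands, and they cannot be joined for both colors, since $L^+\cap L^-=\emptyset$. Let $C^\sigma$ be the set of critical points at which the legs of color $\sigma$ are joined. At such a point each band turns around a single leg of color $-\sigma$. If $\varphi(T^\sigma)$ contains a critical point, it joins two legs there, so this point belongs to $C^\sigma$. This proves (T3).
\end{proof}

\section{Construction of the invariant trees}\label{sec:trees}
Throughout this section, $G$ is a fixed frame.

\subsection{An embedded copy of the frame}
The first lemma turns a small map of a tree into a small embedding.

\begin{lemma}\label{straighten}
Let $T\subseteq S^2$ be a tree whose vertices have valence at most $3$. For every $\delta>0$ there is $\delta'>0$ with the following property. Let $\Gamma\subseteq S^2$ be a graph, let $\Omega\subseteq\Gamma$ be a forest whose components have diameter less than $\delta'$, and let $u\colon T\to\Gamma$ be continuous and $\delta'$-small. Then there is a $\delta$-small embedding $g\colon T\to u(T)\cup\Omega$ that agrees with $u$ on the leaves and for which $g(T)\cup\Omega$ is a forest.
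\end{lemma}

\begin{proof}
Subdivide $T$ into edges of diameter less than $\delta/10$. Remove from each edge an open middle arc, and let $e$ denote its closure. What remains is a disjoint union of subtrees $N_w$, one around each vertex $w$. For each of the sets $Q=e$ or $Q=N_w$, let $Q^*$ be the union of $u(Q)$ with all components of $\Omega$ that meet $u(Q)$. It is a connected subgraph of a subdivision of $\Gamma$, and it lies within $2\delta'$ of $Q$. Choose $\delta'<\delta/10$ so small that $Q_1^*\cap Q_2^*=\emptyset$ whenever $Q_1\cap Q_2=\emptyset$.

If $e$ joins $N_w$ to $N_{w'}$, choose an arc $e'\subseteq e^*$ from $N_w^*$ to $N_{w'}^*$ that meets these two sets only in its endpoints and meets each component of $\Omega$ in a connected set. To find it, collapse the components of $\Omega$ and take a shortest path. In each $N_w^*$ choose a spanning tree that contains $\Omega\cap N_w^*$. These trees and the arcs $e'$ form a tree $\Theta$. Each component of $\Omega$ meets $\Theta$ in a connected or empty set, so $\Theta\cup\Omega$ is a forest.

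The spanning tree of $N_w^*$ contains one endpoint of an arc $e'$ for each edge at $w$. If $w$ has valence $3$, let $g(w)$ be the median of these three points. If it has valence $2$, let $g(w)$ be one of the two points. If it is a leaf, let $g(w)=u(w)$. Map each edge $ww'$ homeomorphically onto the arc of $\Theta$ from $g(w)$ to $g(w')$. This arc contains $e'$ and lies in $N_w^*\cup e^*\cup N_{w'}^*$, and two such arcs meet only in a common endpoint. So $g$ has the required properties.
\end{proof}

\begin{prop}\label{approx}
For every $\delta>0$ there is $\eta>0$ with the following property. Suppose that $F=f^n$ has an acyclic coloring that is empty or full, and that $\omega_n$ and the diameters of all clusters are less than $\eta$. Then there is a $\delta$-small embedding $g\colon G\to F^{-1}(G)$ that fixes $P$ and such that, for both colors,
\[
g(T^\sigma)\subseteq F^{-1}(T^\sigma)\smallsetminus V^{-\sigma}
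\quad\text{and}\quad g(T^\sigma)\cup\Omega^\sigma\text{ is a forest.}
\]
\end{prop}

\begin{proof}
Let $\delta'$ be given by Lemma~\ref{straighten} for $\delta$ and both trees. The constants in the notation $O(\eta)$ below are absolute.

\smallskip
\emph{Step 1: a graph whose edges can take either color.}
Give each tile the color of the hub that it contains. We modify $F^{-1}(\cC)$ in the disks $U_v$ with $v\in V^\sigma$, replacing the radii by disjoint arcs, each of which cuts off one sector of color $-\sigma$. This merges the tiles of color $\sigma$ at $v$. Call the resulting graph $\Sigma$; its vertices are the free junctions.

The complementary regions of $\Sigma$ correspond to the components of $\Omega^+$ and $\Omega^-$. Each region consists of tiles joined in the pattern of a tree, so it is an open disk, of diameter $O(\eta)$. In particular, $\Sigma$ is connected. Every edge of $\Sigma$ borders one white region and one black region.

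Call a vertex of $\Sigma$ \emph{$\sigma$-pinched} if two sectors at this vertex belong to the same region of color $\sigma$, and \emph{pinched} if this holds for some $\sigma$. If the coloring is empty, the regions are the interiors of the tiles, and no vertex is pinched. If it is full, a $\sigma$-pinched vertex is a simple critical point, and both of its legs of color $\sigma$ lead to the same component of $\Omega^\sigma$. In either case no point of $P$ is pinched.

Define a continuous map $\lambda^\sigma\colon\Sigma\to F^{-1}(T^\sigma)$ as follows. It fixes each vertex that is not $\sigma$-pinched. It sends a $\sigma$-pinched vertex into the component of $\Omega^\sigma$ to which its legs lead. It sends an edge to a path that runs in the component of $\Omega^\sigma$ belonging to the adjacent region, except for an initial or final segment along a leg. This map is $O(\eta)$-small, and for every $S\subseteq\Sigma$,
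\begin{equation}\label{junctions}
V\cap\lambda^\sigma(S)\subseteq V^\sigma\cup\{x\in S: x\text{ is a vertex that is not $\sigma$-pinched}\}.
\end{equation}

\smallskip
\emph{Step 2: separating the colors near $P$.}
In each region choose a point outside $G$, and project radially from it onto the boundary of the region. This defines a continuous $O(\eta)$-small map $\pi\colon G\to\Sigma$ that fixes $P$.

Choose $0<s<\delta'/30$ so that the balls $B(p,3s)$, $p\in P$, are disjoint, and $G\cap B(p,3s)$ lies in an arc $N_p\subseteq G$ of diameter less than $\delta'/10$ that contains no vertex other than $p$. Choose a closed arc $J_p\subseteq G\cap B(p,s)$ with $p$ in its interior, and put $J_p^\sigma=J_p\cap T^\sigma$. Let $R^\sigma$ be the closure of $T^\sigma\smallsetminus\bigcup_pJ_p$, and put $H^\sigma=\pi(R^\sigma)$. For small $\eta$, the set $H^\sigma$ is disjoint from $P$, from $H^{-\sigma}$, and from every $\pi(J_p^{-\sigma})$. Subdivide every edge of $\Sigma$, in such a way that $H^\pm$ become subgraphs. The new vertices are not pinched. Let $\Sigma_p$ be the union of the edges contained in $B(p,2s)$. For small $\eta$, it contains the boundary of every region whose closure meets $\pi(J_p)$.

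We claim that $\Sigma_p$ contains paths $\alpha_p^\sigma$ from $p$ to $H^\sigma$ that avoid $H^{-\sigma}$ and meet each other only in $p$ and in pinched vertices. To see this, collapse $H^\sigma\cap\Sigma_p$ to a vertex $a^\sigma$. Replace each remaining pinched vertex by two copies, both adjacent to all its neighbors. We check the hypothesis of Lemma~\ref{menger} for a vertex $x\ne p$. If $x=a^\sigma$, use the path $\pi(J_p^{-\sigma})$. If $x$ is a copy of a pinched vertex, use $\pi(J_p^+)$ and the other copy.

Otherwise $x$ is not pinched, and we may assume that it lies on $\pi(J_p^+)$. The boundary curve of each region at $x$ passes through $x$ once, so it stays connected when $x$ is removed. Consecutive regions around $x$ share an edge. Hence the union of these boundaries, with $x$ removed, is connected and contains all neighbors of $x$. We can therefore divert $\pi(J_p^+)$ around $x$ within $\Sigma_p$. The claim follows.

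Define $u^\sigma\colon T^\sigma\to\Sigma$ to be $\pi$ on $R^\sigma$. The path $\alpha_p^\sigma$ ends at a point $\pi(y)$ with $y\in R^\sigma\cap N_p$. On $J_p^\sigma$, let $u^\sigma$ first follow $\alpha_p^\sigma$, and then follow the image under $\pi$ of the arc of $R^\sigma$ from $y$ to the endpoint of $J_p^\sigma$. For small $\eta$, the maps $u^\sigma$ are $(\delta'/2)$-small. They fix $P$, and their images meet only in $P$ and in pinched vertices.

\smallskip
\emph{Step 3: straightening.}
For small $\eta$, Lemma~\ref{straighten} applies to $\lambda^\sigma\circ u^\sigma$ and $\Omega^\sigma$. It gives $\delta$-small embeddings
\[
g^\sigma\colon T^\sigma\to\lambda^\sigma(u^\sigma(T^\sigma))\cup\Omega^\sigma
\]
that fix $P$ and for which $g^\sigma(T^\sigma)\cup\Omega^\sigma$ is a forest. The graphs $F^{-1}(T^+)$ and $F^{-1}(T^-)$ meet only in $V$, and $V\cap\Omega^\sigma=V^\sigma$. By \eqref{junctions}, the tree $g^\sigma(T^\sigma)$ avoids $V^{-\sigma}$ and all $\sigma$-pinched vertices, and every free junction on it lies in $u^\sigma(T^\sigma)$. Hence the two trees meet only in $P$, and $g^+$ and $g^-$ together define $g$.
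\end{proof}

\subsection{Making the frame invariant}

\begin{prop}\label{invariant}
There are $\delta>0$ and $n_0$ with the following property. Let $F=f^n$ with $n\ge n_0$, and let $g$ be a $\delta$-small embedding of $G$ that fixes $P$ and satisfies $g(T^\sigma)\subseteq F^{-1}(T^\sigma)$ for both colors. Then there are homeomorphisms $\varphi,\psi,\widetilde\psi$, isotopic to the identity rel $P$, such that
\[
\varphi(T^\sigma)=g(T^\sigma),\qquad F\circ\widetilde\psi=\psi\circ F,\qquad
\widetilde\psi|_V=\id,\qquad \widetilde\psi\circ\varphi|_G=\psi|_G.
\]
\end{prop}

\begin{proof}
Choose an interior point $z_e$ of each edge $e$ of $G$. Choose $r>0$ so that every set of diameter less than $2r$ lies in a $0$-flower, and each ball $B(z_e,r)$ lies in a simply connected open set $O_e$ disjoint from $P$. Let $\delta_0\le r$ be given by Lemma~\ref{extension} for $\varepsilon=r$, and let $\delta_1$ be given by the same lemma for $\varepsilon=\delta_0/2$.

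Give $G$ the path metric in which every edge has length $1$. The map $g$ sends vertices to $1$-vertices, and $g(G)$ is a union of $1$-edges. Call the preimages of these $1$-edges under $g$ \emph{segments}. If $\delta$ is small and $n$ is large, every segment has length at most $1/2$. Reparametrize $g$ on each segment so that $F\circ g$ is affine there. This moves each value within a $1$-edge, so we may assume that the new map is $\delta_1$-small. Extend it to the end $\varphi$ of an isotopy $\Phi^0$ rel $P$ whose tracks have diameter less than $\delta_0/2$.

Put $E=F\circ\varphi$. Then $E(G)\subseteq G$, the map $E$ sends vertices of $G$ to vertices, and it expands each segment by a factor of at least $2$. Let $\Phi^j$ be the lift of $\Phi^0$ under $F^j$. Put $h_0=\id$ and $h_{j+1}=\Phi^j_1\circ h_j$. By induction,
\[
F\circ h_{j+1}=h_j\circ E\qquad\text{and}\qquad F^j\circ h_j=E^j.
\]
Each track of $\Phi^0$ lies in a $0$-flower. So each track of $\Phi^j$ lies in a $j$-flower and has diameter at most $2\omega_{nj}$. By \eqref{mesh}, we may assume that $\sum_{j\ge1}2\omega_{nj}<\delta_0/2$. Then $h_j$ converges uniformly to a continuous map $h$ that fixes $P$ and satisfies $F\circ h=h\circ E$.

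For $x\in S^2$, define a path $\tau_x\colon[0,+\infty]\to S^2$ by $\tau_x(j+t)=\Phi_t^j(h_j(x))$ for $0\le t\le1$, and $\tau_x(+\infty)=h(x)$. It has diameter less than $\delta_0$, and
\begin{equation}\label{tracks}
F^j(\tau_x(j+t))=\tau_{E^j(x)}(t)\qquad\text{for all }j\ge0\text{ and }t\in[0,+\infty].
\end{equation}

We show that $h$ is injective on $G$. Suppose that $x,y\in G$ and $h(x)=h(y)$. The set $\tau_x([j,+\infty])\cup\tau_y([j,+\infty])$ is connected. By \eqref{tracks}, its image under $F^j$ has diameter less than $2r$ and thus lies in a $0$-flower. Hence $h_j(x)$ and $h_j(y)$ lie in the flower of a single $j$-vertex $w$. The graph $h_j(G)$ is contained in $F^{-j}(G)$ and has no leaves, so it is a union of $j$-edges. Therefore each of $h_j(x)$ and $h_j(y)$ either equals $w$ or lies on a $j$-edge of $h_j(G)$ ending at $w$.

The preimage of such a $j$-edge under $h_j$ is an arc that $E^j$ maps homeomorphically onto an edge of $G$. Since $E$ sends vertices to vertices, the images of this arc under $E^0,\dots,E^{j-1}$ each lie in one segment. So the arc has length at most $2^{-j}$, and the distance from $x$ to $y$ in $G$ is at most $2^{1-j}$. As $j$ is arbitrary, $x=y$.

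Thus $h|_G$ is a $\delta_0$-small embedding. Extend it to the end $\psi$ of an isotopy $\Psi$ rel $P$ whose tracks have diameter less than $r$. Let $\widetilde\psi$ be the end of the lift $\widetilde\Psi$ under $F$. It remains to show that $\widetilde\psi\circ\varphi=h$ on $G$.

On $G$ we have $F\circ\widetilde\psi\circ\varphi=\psi\circ E=h\circ E=F\circ h$. Let $S$ be a segment and $e=E(S)$. On $S$, both $\widetilde\psi\circ\varphi$ and $h$ are lifts of the arc $h(e)$, whose interior avoids $P$. So it suffices to compare them at the point $x\in S$ with $E(x)=z_e$. The paths $t\mapsto\widetilde\Psi_t(\varphi(x))$ and $\tau_x|_{[1,+\infty]}$ both start at $\varphi(x)$. Their images under $F$ are paths in $O_e$ from $z_e$ to $\psi(z_e)=h(z_e)$. Since $O_e$ is simply connected and contains no critical value, the two paths have the same endpoint. That is, $\widetilde\psi(\varphi(x))=h(x)$.
\end{proof}

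\begin{cor}\label{frame}
There are $\eta>0$ and $n_0$ with the following property. Suppose that $n\ge n_0$ and that $F=f^n$ has an acyclic coloring, empty or full, whose clusters have diameter less than $\eta$. Then $F$ has an invariant frame with a tour, and each face of this frame contains at least two $1$-faces. If the coloring is full, the tour can be chosen tight.
\end{cor}

\begin{proof}
Apply Propositions~\ref{approx} and~\ref{invariant}. The frame $\psi(G)$ is invariant, because
\[
F(\psi(T^\sigma))=F(\widetilde\psi(\varphi(T^\sigma)))=\psi(F(\varphi(T^\sigma)))\subseteq\psi(T^\sigma).
\]
Proposition~\ref{tour} gives a tour adapted to $\varphi(G)$. The homeomorphism $\widetilde\psi$ carries the $1$-cells of $G$ to those of $\psi(G)$. It preserves colors, types, and junctions, and it carries $\varphi(G)$ to $\psi(G)$. So it carries this tour to a tour of $\psi(G)$, and it preserves tightness. Finally, $\varphi(\Delta_i)$ contains at least two $1$-faces as soon as $\omega_n<\rho(p_i,p_{i+1})$.
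\end{proof}

\section{The invariant Peano curve}\label{sec:peano}
Let $G$ be an invariant frame for $F$ with a tour, as in Corollary~\ref{frame}, and let $D=\deg F$. The $j$-faces now form successive subdivisions of the sphere, and their diameters tend to $0$.

Cut the circle into equal consecutive arcs $I_1,\dots,I_k$. Cut each $I_i$ into equal arcs, one for each $1$-face in $\Delta_i$, in the order of the tour. If such an arc corresponds to a face of type $l$, map it affinely onto $I_l$, preserving orientation. By (T1), the type increases by one at each step of the tour. Since there are $kD$ faces, we obtain an expanding covering $\mu$ of the circle of degree $D$. It is topologically conjugate to $\mu_D$ \cite[Section~2.4]{KH95}, and we change coordinates so that $\mu=\mu_D$. The \emph{$j$-arcs} are the components of the sets $\mu^{-j}(I_i)$. Their lengths tend to $0$.

We assign a $j$-face $A(I)$ to each $j$-arc $I$. For $j=0$ and $j=1$ this has been done. If $I$ is a $(j+1)$-arc inside the $1$-arc $I'$, put
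\[
A(I)=\bigl(F|_{A(I')}\bigr)^{-1}\bigl(A(\mu(I))\bigr).
\]
By induction, $A$ is a bijection from $j$-arcs to $j$-faces that preserves inclusions and satisfies $F(A(I))=A(\mu(I))$. For a $j$-arc $I$, the map $F^j$ identifies the ordered list of $(j+1)$-faces in $A(I)$ with the ordered list of $1$-faces in some $\Delta_i$. By (T2), the first of these faces has the same initial corner as $A(I)$, and the last has the same terminal corner.

Hence, at every level, the terminal corner of a face is the initial corner of the next one. We again call such a pair a passage. A passage of level $j+1$ is \emph{new} if its two faces lie in the same $j$-face. Otherwise it is \emph{old}, and it refines a passage of level $j$.

\begin{prop}\label{peano}
There is an invariant Peano curve $\gamma$ for $F$ with $\gamma(I)=A(I)$ for all $j$-arcs $I$ and all $j$. It is a uniform limit of Jordan curves. A point $z$ has at most three preimages under $\gamma$ if its orbit avoids $P$, and at most $\sup_j\deg_{F^j}(z)$ preimages otherwise.
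\end{prop}

\begin{proof}
For $t\in S^1$, choose nested $j$-arcs containing $t$, and let $\gamma(t)$ be the common point of their faces. If $t$ is an endpoint of a $j$-arc, both possible choices give the junction of the passage at $t$. So $\gamma$ is well defined. It is continuous because the faces shrink. Every point of $A(I)$ lies in a nested sequence of faces, so $\gamma(I)=A(I)$. Clearly $F\circ\gamma=\gamma\circ\mu$.

We show by induction that, at every level, the passages at a point $v$ are unlinked. For level $1$ this is (T1). Two old passages of level $j+1$ are unlinked because the passages that they refine are. Consider a new passage inside a $j$-face $A$. If $v\in\partial A$, then $A$ occupies a single sector at $v$. So this passage is unlinked from each passage that has no face in $A$. Any other passage at $v$ corresponds, under $F^j|_A$, to a passage of level $1$ that lies in $\Delta_i=F^j(A)$ or that enters or leaves $\Delta_i$ at a corner. Unlinkedness then follows from (T1).

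Now join the two corners of each $j$-face by an arc through its interior. Since the passages are unlinked, we can pull the resulting closed curve apart near the corners to get a Jordan curve. Parametrized by the $j$-arcs, these Jordan curves converge uniformly to $\gamma$.

If the orbit of $z$ avoids $P$, then $F^j$ is a local homeomorphism at $z$, so $z$ lies in at most three $j$-faces. Hence $\gamma^{-1}(z)$ is covered by three $j$-arcs for every $j$, and it has at most three points. Otherwise, for large $j$, the $j$-faces containing $z$ form $\deg_{F^j}(z)$ passages. Then $\gamma^{-1}(z)$ is covered by that many pairs of adjacent $j$-arcs, which gives the second bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
For large $n$, Corollary~\ref{frame} applies to any frame and the empty coloring. The resulting invariant frame satisfies (i), and Proposition~\ref{peano} gives (ii) and the bound on preimages in (iii).

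The sets $F^{-j}(T^\sigma)$ increase with $j$, so their union is completely invariant. Each of them is the union of the sides of color $\sigma$ of the $j$-faces, and the sides of consecutive faces meet at a corner. So the union is path-connected and dense. Finally, $F^{-j}(T^+)\cap F^{-j}(T^-)=F^{-j}(P)$ for every $j$.
\end{proof}

\section{CaTherine wheels}\label{sec:wheels}

\subsection{Tight tours}
We keep the notation of Section~\ref{sec:peano}.

\begin{prop}\label{wheel}
If the tour is tight, then $\gamma$ is a CaTherine wheel, and there are sets $Z^\pm$ as in Theorem~\textup{\ref{A}~(ii)}.
\end{prop}

\begin{proof}
We first show that the two faces of every passage of level $j$ share a $j$-edge ending at the junction of the passage. For $j=1$ this is tightness. A new passage is a homeomorphic copy of a passage of level $1$, so it has the same property.

For old passages, recall that $F$ is a local homeomorphism at each point of $P$. Near such a point, $F^{-1}(G)$ is an arc containing $G$, so it coincides with $G$. Hence the first and last $1$-faces in $\Delta_i$ contain neighborhoods of the two corners in $\Delta_i$. By pulling back, we see that the faces of an old passage agree, near its junction, with the faces of the passage that it refines. The claim follows by induction.

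Let $J$ be a closed interval, and let $J'$ be the closure of its complement. For large $j$, let $J_j$ be the union of the $j$-arcs contained in the interior of $J$, and let $O_j$ be the interior of $\gamma(J_j)$. The open faces of these arcs, together with the open edges shared by consecutive ones, form a connected dense subset of $O_j$. So $O_j$ is connected. The faces of the remaining $j$-arcs are disjoint from $O_j$, and they cover $\gamma(J')$. Thus the increasing union $O(J)=\bigcup_jO_j$ is a connected open subset of $\gamma(J)$ that is dense in $\gamma(J)$ and disjoint from $\gamma(J')$. Define $O(J')$ in the same way.

The set $\gamma(J)$ is a locally connected continuum. It has no cut point, since for each $z$ the set $O(J)\smallsetminus\{z\}$ is connected and dense in it. Its complement is connected, because
\[
O(J')\subseteq S^2\smallsetminus\gamma(J)\subseteq\gamma(J')=\overline{O(J')}.
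\]
By Lemma~\ref{jordan} and the Sch\"onflies theorem, $\gamma(J)$ is a closed disk. The set $\gamma(\partial J)$ lies in both $\gamma(J)$ and $\overline{O(J')}$, so it lies on the boundary of this disk. Hence $\gamma$ is a wheel.

Now let $C^\pm$ be as in (T3), and define
\[
Y_0^\sigma=T^\sigma\smallsetminus P,\qquad Y_{j+1}^\sigma=F^{-1}(Y_j^\sigma)\cup C^\sigma,\qquad Z^\sigma=\bigcup_{j\ge0}Y_j^\sigma.
\]
These sets avoid $P$, and $F(C^\pm)\subseteq P$. By induction, $Y_j^+\cap Y_j^-=\emptyset$ for all $j$. A junction on $Y_0^\sigma$ has at least two legs of color $\sigma$, so it is critical, and it lies in $C^\sigma$ by (T3). Hence $Y_0^\sigma\subseteq Y_1^\sigma$, and the sets $Y_j^\sigma$ increase. Therefore $Z^+\cap Z^-=\emptyset$. Density and the two invariance relations are immediate.

Two consecutive $1$-faces either share a leg of color $\sigma$ or meet at a point of $C^\sigma$. So $Y_1^\sigma$ is path-connected. If $Y_j^\sigma$ is path-connected, then lifting paths joins every point of $F^{-1}(Y_j^\sigma)$ to $F^{-1}(Y_0^\sigma)\subseteq Y_1^\sigma$. So $Y_{j+1}^\sigma$ is path-connected, and so is $Z^\sigma$.
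\end{proof}

\subsection{A finite criterion}
For the rest of this section, assume that $P\cap\crit f=\emptyset$. Then $P$ contains no critical point of any iterate, and every orbit contains at most one critical point of $f$. Fix a frame $G$.

\begin{lemma}\label{lift}
Let $a\ge1$ and $b\ge0$. Let $V^\sigma\subseteq\crit f^b$ be a set whose incidence graph for $f^b$ is a forest. Let $Q\subseteq P$ be such that no cluster of color $\sigma$ contains two points of $Q$, and let $S\subseteq f^{-a}(Q)$. Then the incidence graph of $f^{-a}(V^\sigma)\cup S$ for $f^{a+b}$ is a forest. Any two hubs in the same component are joined by a chain of at most $2d^b$ hubs.
\end{lemma}

\begin{proof}
The map $f^a$ sends hubs of $f^{a+b}$ homeomorphically onto hubs of $f^b$. Since $V^\sigma\cap P=\emptyset$, it is a local homeomorphism at each point of $f^{-a}(V^\sigma)$. So the incidence graph of $f^{-a}(V^\sigma)$ is a covering space of that of $V^\sigma$. Each of its components is therefore a copy of a tree with at most $d^b$ hubs. A point of $Q$ is not critical for $f^b$, so it lies on exactly one hub of color $\sigma$. By the assumption on $Q$, each copy is joined to $S$ by at most one edge. Both assertions follow.
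\end{proof}

\begin{theorem}\label{criterion}
Let $f$ be an expanding Thurston map with $\post f\cap\crit f=\emptyset$. Suppose that, for some frame and some $m\ge1$, the map $f^m$ has a full acyclic coloring in which no white cluster contains two postcritical points. Then conclusions \textup{(i)} and \textup{(ii)} of Theorem~\ref{A} hold for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $(V^+,V^-)$ be the given coloring. For $n=a+m$ with $a\ge1$, put
\[
V_n^+=f^{-a}(V^+)\cup\bigl(f^{-a}(P)\cap\crit f^n\bigr),\qquad V_n^-=f^{-a}(V^-).
\]
These are disjoint subsets of $\crit f^n$. Let $x$ be a multiple critical point of $f^n$ with $f^a(x)\notin P$. Then $f^a$ is a local homeomorphism at $x$, so $f^a(x)$ is a multiple critical point of $f^m$. Hence the coloring $(V_n^+,V_n^-)$ is full.

Apply Lemma~\ref{lift} with $Q=P$ for white and $Q=\emptyset$ for black. It shows that this coloring is acyclic and that its clusters have diameter at most $2d^m\omega_n$, which tends to $0$. For large $n$, Corollary~\ref{frame} gives an invariant frame with a tight tour. Now apply Propositions~\ref{peano} and~\ref{wheel}. The bound on the fibers follows because the local degrees of the iterates are at most $\max_x\deg_f(x)$.
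\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
Split the multiple critical points of $f$ into two possibly empty sets $M^+$ and $M^-$, so that $f$ maps all of $M^+$ to one fixed point $q\in P$ and all of $M^-$ to one point $v\in P$. Put
\[
V_m^\sigma=\bigcup_{0\le j<m}f^{-j}(M^\sigma).
\]
Since every orbit contains at most one critical point, $(V_m^+,V_m^-)$ is a full coloring for $f^m$.

We have $V_m^+\subseteq f^{-m}(q)$, and each hub contains only one point of $f^{-m}(q)$. So the white incidence graph is a union of stars, and the white clusters have diameter at most $2\omega_m$. For large $m$, none of them contains two points of $P$. For black, we have $V_0^-=\emptyset$ and $V_{m+1}^-=f^{-1}(V_m^-)\cup M^-$. By induction, Lemma~\ref{lift} with $a=1$, $Q=\{v\}$, and $S=M^-$ shows that the black incidence graph is a forest for every $m$. Theorem~\ref{criterion} now gives (i) and (ii).

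For (iii), suppose that all critical points of $f$ are simple. Then so are those of its iterates, and every coloring is full. Fix a closed ball $B$ disjoint from $G$ and an integer $m$ with $f^m(B)=S^2$. Each of the $2d^{n-m}-2$ critical points of $f^{n-m}$ has a preimage under $f^m$ in $B$, and this preimage is a critical point of $F=f^n$. A critical point lies on four hubs, and a hub contains $k$ junctions. So we can choose a set $S\subseteq B\cap\crit F$ with no two points on a common hub and with
\[
\card S\ge\frac{2d^{n-m}-2}{4k}.
\]

Construct $g$, $\varphi$, and $\psi$ from the empty coloring, with $\delta$ so small and $n$ so large that no hub meeting $B$ meets $g(G)$. Every partition $S=V^+\sqcup V^-$ then satisfies the hypotheses of Proposition~\ref{tour}, since it only joins pairs of distinct hubs that are joined to nothing else. Different partitions give different passages at some point of $S$, hence different tight tours of the same invariant frame $\psi(G)$. The corresponding wheels run through the same $1$-faces in different cyclic orders, so no two differ by an orientation-preserving reparametrization. Allowing orientation-reversing ones at most halves their number. This leaves at least $2^{\card S-1}$ wheels, which proves (iii).
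\end{proof}

\section{Maps without CaTherine wheels}\label{sec:obstruction}
We begin with an elementary property of wheels. Its first part is in \cite[Section~1]{CL26}.

\begin{lemma}\label{singleton}
Let $\gamma$ be a wheel. If $I$ and $J$ are closed intervals with disjoint interiors, then the interior of $\gamma(I)$ is disjoint from $\gamma(J)$. The points with exactly one preimage are dense in $S^2$.
\end{lemma}

\begin{proof}
Suppose that $\gamma(t)$ lies in the interior of $\gamma(I)$ for some $t\in J$. By continuity we may assume that $t\notin I$. Choose a closed interval $K\supseteq I$ with endpoint $t$. Then $\gamma(t)$ is an interior point of $\gamma(K)$, contrary to the definition of a wheel.

A point with two preimages lies in $\gamma(I)\cap\gamma(J)$ for some disjoint intervals with rational endpoints. This intersection is contained in $\partial\gamma(I)$, so it is nowhere dense. Baire's theorem gives the second assertion.
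\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
Let $\gamma$ be an invariant wheel for $F$, and identify $S^1$ with $\mathbb R/\mathbb Z$.

\smallskip
\emph{Step 1: angles at a critical point.}
Let $c$ be a critical point of local degree $m$. By Lemma~\ref{singleton}, there are noncritical values $z_i\to F(c)$, each with a single preimage $a_i$ under $\gamma$. The point $z_i$ has $m$ preimages under $F$ that tend to $c$ as $i\to+\infty$. Choose an angle over each of them. These $m$ angles are distinct, and $\mu_D$ maps them all to $a_i$, so they differ by nonzero multiples of $1/D$. Passing to a subsequential limit, we obtain a set $A_c\subseteq\gamma^{-1}(c)$ of $m$ angles with the same image under $\mu_D$.

\smallskip
\emph{Step 2: the side of a critical point.}
Mark all angles in the sets $A_c$. Between any two consecutive ones, also mark an angle that is the only preimage of its image; such angles exist by Lemma~\ref{singleton}. The marked angles cut the circle into intervals $J_1,\dots,J_N$. The endpoints of $J_i$ have distinct images, which lie on the boundary of the disk $\gamma(J_i)$. Join them by an arc $\alpha_i$ through the interior of this disk. By Lemma~\ref{singleton}, the interior of $\alpha_i$ avoids $\gamma(J_l)$ for $l\ne i$. So the arcs $\alpha_i$ form a closed curve whose only multiple points are the critical points. At $c$ it has $2\card A_c$ ends, paired by the angles in $A_c$.

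Let $t\in A_c$ be the common endpoint of $J_{i-1}$ and $J_i$. The two ends paired by $t$ lie in the closed disk $\Delta=\gamma(J_{i-1}\cup J_i)$, and the other ends at $c$ lie outside $\Delta$. So $c\in\partial\Delta$. By the Sch\"onflies theorem, $c$ has arbitrarily small neighborhoods in which the complement of $\Delta$ is connected. Hence the two ends paired by $t$ are adjacent in the cyclic order around $c$.

We can therefore push each pair of ends off $c$ into the sector between them, and join $c$ to the displaced strands by a star. Doing this at every critical point gives a Jordan curve, parametrized by $S^1$, and a family of disjoint stars. The star at $c$ meets the curve exactly in its leaves, which have parameters $A_c$. So it lies on one side of the curve. Let $C^+$ and $C^-$ be the sets of critical points on the two sides. Disjoint stars on the same side have unlinked leaves. Thus, for each $\sigma$, the sets $A_c$ with $c\in C^\sigma$ have disjoint convex hulls in the closed unit disk.

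\smallskip
\emph{Step 3: counting.}
These hulls cut the disk into $1+\sum_{c\in C^\sigma}(\deg_F(c)-1)$ regions. The boundary of each region consists alternately of arcs of the circle and of chords whose endpoints differ by a multiple of $1/D$. So its arcs have total length a positive multiple of $1/D$, and there are at most $D$ regions. Hence $\sum_{c\in C^\sigma}(\deg_F(c)-1)\le D-1$ for both colors. The two sums add up to $2D-2$ by the Riemann--Hurwitz formula, which proves \eqref{balance}.

If $f$ has even degree and odd local degrees, so does every iterate. Then the sums in \eqref{balance} are even, while $D-1$ is odd. So no iterate has an invariant wheel.

\smallskip
\emph{Step 4: the examples.}
For $f(z)=z(z-2)^3/(1-2z)^3$ we have
\[
f(z)-1=\frac{(z-1)(z+1)^3}{(1-2z)^3}.
\]
The map has degree $4$. Its critical points are $2$, $-1$, and $1/2$, each of local degree $3$. They are mapped to the noncritical fixed points $0$, $1$, and $\infty$. So $f$ is a rational Thurston map without periodic critical points, and it is expanding. It is a Latt\`es map of signature $(3,3,3)$.

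For a second example, let $M$ be a M\"obius map sending $0,1,\infty$ to three distinct fifth roots of unity, and put $f_1(z)=f(M(z)^5)$. This map has degree $20$, and its local degrees are $1$, $3$, and $5$. Its critical values are $0,1,\infty$. These three points are noncritical and are all mapped to $1$. So $f_1$ is an expanding Thurston map. Its orbifold has signature $(3,15,15)$, so it is not a Latt\`es map.
\end{proof}

\begin{remark}
Theorem~\ref{criterion} is a sufficient condition and \eqref{balance} is a necessary one, and we do not claim that either is both. In particular, we do not decide the general case of two multiple critical values neither of which is fixed, and our existence theorem for wheels does not cover postcritical critical points. One source of difficulty is that a tight tour is an A-trail of the plane Eulerian graph $F^{-1}(\cC)$. With three postcritical points this graph is a triangulation, and the existence of A-trails in Eulerian triangulations is closely tied to Barnette's conjecture on Hamiltonian cycles \cite{Fleischner90}, which was proved only recently; see \cite{Li26}.
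\end{remark}

\end{document}
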